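# Chaotic maps: nonlinear Riemann-Siegel lookalikes and exact spectral fluctuations in all Wigner-Dyson classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give exact Riemann-Siegel lookalikes for the spectral determinant of a unitary $N\times N$ Floquet matrix. The first half of the determinant is taken from a least-squares fit of the Euler product in relative error. Evaluated in the diagonal approximation, these identities yield the complete joint distribution of the eigenphases of Dyson's circular ensembles at finite $N$, in the unitary, symplectic and orthogonal classes. No correlations between different orbits are put in. The orthogonal class requires a lookalike that is quadratic in the fitted polynomial. For that class we also identify pseudo-orbit sums whose distribution in the circular orthogonal ensemble is given exactly by the diagonal approximation, up to half the Heisenberg time and no further.

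## 1. Introduction

Periodic-orbit theory explains universal spectral fluctuations in two steps. The diagonal approximation pairs each orbit with itself or with its time reverse. Partner orbits that differ in close self-encounters [1] then supply infinitely many corrections. Together with a Riemann-Siegel lookalike [2,3], this gives the random-matrix two-point correlator in the limit of infinitely many levels [4–6]. Higher correlators of the unitary class have been obtained in the same limit [7,8].

For periodically driven systems the lookalike is an exact identity. Braun and Haake [9] combined it with the diagonal approximation and found the two-point generating function of the circular unitary ensemble (CUE) at finite dimension $N$. They left the orthogonal and symplectic ensembles (COE, CSE) to a future summation of off-diagonal corrections.

We keep their dynamical input and change the identity to which it is applied. The usual lookalike truncates the Euler product, which is a least-squares fit in absolute error. We fit in relative error. With time reversal invariance we fit the square root of the Euler product. If $\Phi_n^*$ is the fitted polynomial and $\Phi_n$ its mirror image, then for odd $N=2n+1$ and every unitary $F$ with simple spectrum,

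$$\det(1-zF)=\Phi_n^*(z)^2+\det(-F)\,z\,\Phi_n(z)^2 .$$

Similar identities cover the other cases. We prove three statements about them.

1. In the diagonal approximation their zeros have exactly the joint law of the COE, CUE or CSE, for every finite $N$. Hence all correlation functions, and the generating functions with any number of determinants, are exact.
2. In the COE itself, the pseudo-orbit sums that determine $\Phi_n$ have exactly the law predicted by the diagonal approximation. This holds for period differences below $N/2$ and fails beyond.
3. Non-universal short orbits do not affect the limit $N\to\infty$.

The probabilistic input is a theorem of Chhaibi and Najnudel [10] on Gaussian multiplicative chaos. It covers Dyson indices $\beta\ge2$, and our unitary and symplectic results follow from it and from [11] once the identities are written down. The orthogonal class lies outside its range and is our main concern. As in [9], the diagonal approximation is a hypothesis about the dynamics. What we deduce from it is rigorous.

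Section 2 derives the lookalikes, and Section 3 defines the quantities to be averaged. Section 4 proves statements 1 and 2, and Section 5 treats statement 3. Section 6 discusses related work and the limits of the method. Two calculations are placed in appendices.

## 2. Nonlinear Riemann-Siegel lookalikes for unitary matrices

### 2.1 Euler product and weights

Let $F$ be unitary of dimension $N\ge2$, and write

$$P(z)=\det(1-zF)=\sum_{k=0}^N A_kz^k,\qquad \eta=A_N=\det(-F),\qquad t_k={\rm Tr}\,F^k .$$

For $|z|<1$ the determinant equals the Euler product

$$E(z)=\exp\Big(-\sum_{k\ge1}\frac{t_kz^k}{k}\Big).\tag{1}$$

We keep separate symbols because $E$ still makes sense when the $t_k$ are replaced by approximations.

From $E$ we form probability measures on the unit circle,

$$d\mu_{s,r}\propto\frac{d\varphi}{|E(re^{i\varphi})|^{s}},\qquad \mu_s=\lim_{r\uparrow1}\mu_{s,r}\quad(1\le s<2),\qquad \mu_2=\lim_{s\uparrow2}\mu_s ,\tag{2}$$

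where the limits are weak. Expand $E^{-s/2}=\sum_lB_lz^l$, so that $B_l$ is a sum over pseudo-orbits of total period $l$. The Fourier coefficients of the weight are

$$c_k=\int e^{-ik\varphi}d\mu_{s,r}=\frac{\sum_lB_{l+k}\bar B_l\,r^{2l+k}}{\sum_l|B_l|^2r^{2l}} .\tag{3}$$

They involve pairs of pseudo-orbits whose periods differ by $k$. We also write $c_k$ for their limits.

Suppose that $P$ has simple zeros $z_1,\dots,z_N$. Near $z_j$ we have $|P(z)|\sim|P'(z_j)||z-z_j|$. For $s\ge1$ the integral of $|re^{i\varphi}-z_j|^{-s}$ over a small arc about $z_j$ diverges as $r\uparrow1$, at a rate independent of $j$ and of the arc. Therefore

$$\mu_s\propto\sum_{j=1}^N|P'(z_j)|^{-s}\,\delta_{z_j},\qquad 1\le s\le2 .\tag{4}$$

We need some standard facts on orthogonal polynomials [12]. For a probability measure $\mu$ on the circle, let $\Phi_k$ be the monic orthogonal polynomial of degree $k$, and put $\Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)}$. These polynomials obey

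$$\Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad \Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k,\qquad \bar\alpha_k=\frac{\int z\Phi_k\,d\mu}{\int|\Phi_k|^2d\mu}.\tag{5}$$

If $\mu$ is supported on more than $n$ points, the Verblunsky coefficients $\alpha_0,\dots,\alpha_{n-1}$ lie in the open unit disc. They are in one-to-one correspondence with $c_1,\dots,c_n$. They are also in one-to-one correspondence with $\Phi_n$, which ranges over the set $\mathcal S_n$ of monic polynomials of degree $n$ with all zeros in the open disc.

The polynomial $\Phi_n^*$ minimizes $\int|p|^2d\mu$ among polynomials of degree at most $n$ with $p(0)=1$. For $\mu=\mu_{s,r}$ this is the same as minimizing the relative error

$$\int\Big|\frac{p(e^{i\varphi})}{E(re^{i\varphi})^{s/2}}-1\Big|^2d\varphi .$$

By Szegő's theorem, $\Phi_n^*(z)\to E(rz)^{s/2}$ as $n\to\infty$ at fixed $r<1$. This fixes the exponent. A lookalike that is linear in $\Phi^*$ must use $s=2$, and one that is quadratic must use $s=1$.

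### 2.2 Unitary and symplectic classes

Let $\mu$ have exactly $m$ atoms. Then $\Phi_m$ vanishes at all of them. By (5), the polynomial $Q$ of degree $m$ with these zeros and $Q(0)=1$ is

$$Q=\Phi_{m-1}^*+\eta'z\Phi_{m-1},\qquad \eta'=-\alpha_{m-1},\tag{6}$$

and $\eta'$ is its leading coefficient. With (4) we obtain, for any simple spectrum,

$$P=\Phi_{N-1}^*+\eta z\Phi_{N-1}\qquad(\mu=\mu_2).\tag{U}$$

In the symplectic class $N=2n+2$ and the levels form Kramers doublets. Then $P=P_0^2$ with $P_0(0)=1$. We assume that $P_0$ has simple zeros and call its leading coefficient $\omega$. Since $|P|^{-1}=|P_0|^{-2}$, the argument leading to (4) shows that $\mu_1$ has one atom at each doublet. Hence

$$P=(\Phi_n^*+\omega z\Phi_n)^2\qquad(\mu=\mu_1).\tag{S}$$

### 2.3 Orthogonal class

Now take $\mu=\mu_1$ and a simple spectrum, with the zeros $z_j=e^{i\varphi_j}$ numbered in cyclic order.

First let $N=2n+2$, and choose $\omega$ with $\omega^2=\eta$. Unitarity makes $\zeta(\varphi)=\bar\omega e^{-iN\varphi/2}P(e^{i\varphi})$ real. Its derivatives $\zeta'(\varphi_j)=i\bar\omega z_j^{-n}P'(z_j)$ therefore alternate in sign. Lagrange interpolation gives $\sum_jz_j^k/P'(z_j)=0$ for $0\le k\le N-2$. Combining the two facts, we get

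$$\sum_j(-1)^j\frac{z_j^{\,k}}{|P'(z_j)|}=0,\qquad |k|\le n .$$

So $\mu_1=\frac12(\mu_++\mu_-)$, where the probability measures $\mu_\pm$ live on the even and on the odd zeros. All three measures have the same moments up to order $n$, and hence the same $\Phi_n$. Each of $\mu_\pm$ has $n+1$ atoms, so (6) gives

$$P=(\Phi_n^*+\eta_+z\Phi_n)(\Phi_n^*+\eta_-z\Phi_n),\qquad \eta_\pm=\omega e^{\pm i\psi}.\tag{7}$$

The last formula in (5) shows that $\alpha_n$ for $\mu_1$ is the mean of its values $-\eta_\pm$ for $\mu_\pm$. Thus $a=-\bar\omega\alpha_n$ is real and equals $\cos\psi$. Expanding (7), we find

$$P=\Phi_n^{*2}+2x\,\omega z\,\Phi_n^*\Phi_n+\eta z^2\Phi_n^2\qquad(N=2n+2),\tag{O$_{\rm even}$}$$

with $x=a$. The three terms are a first half, a central term and the mirror image of the first half, as in the linear lookalike of [9].

Now let $N=2n+1$. The polynomial $P(y^2)$ has $2N$ simple zeros on the circle. Its measure (4) is the lift of $\mu_1$ that is symmetric under $y\to-y$. For that lift the orthogonal polynomial of degree $2n$ is $\Phi_n(y^2)$, and the Verblunsky coefficient of index $2n$ vanishes. Applying the even formula with $x=0$ gives

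$$P=\Phi_n^{*2}+\eta z\Phi_n^2\qquad(N=2n+1).\tag{O$_{\rm odd}$}$$

These formulas parametrize all simple spectra. To see this, take any $\Phi\in\mathcal S_n$. The ratio $z\Phi/\Phi^*$ is a Blaschke product, so its argument increases strictly, by $2\pi(n+1)$ in one turn around the circle. For any $|\omega|=1$ and $x=\cos\psi\in(-1,1)$, the two factors in (7) therefore have simple, interlacing zeros on the circle.

The factors can be recovered from their product by taking alternate zeros. Then $\Phi^*$ is their only linear combination with constant term 1 and degree at most $n$. So $(\Phi,x,\omega)\mapsto P$ is two-to-one onto the secular polynomials with simple zeros, the only ambiguity being $(x,\omega)\to(-x,-\omega)$. For odd $N$, the substitution $z=y^2$ shows in the same way that $(\Phi,\eta)\mapsto P$ is a bijection.

The central term needs a convention, because $a$ is no longer real once the traces are approximated. We set $x(0)=0$ and

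$$x(a)={\rm Re}\,a+\Big(\frac{\rho^2}{|a|^2}-1\Big)^{1/2}{\rm Im}\,a,\qquad 1-\rho^2=(1-|a|^2)^{2N/(N-1)} .\tag{8}$$

This function is continuous and odd, and it satisfies $|x|\le\rho<1$. It equals $a$ for real $a$, so the even lookalike remains exact. The choice is made with Section 4.3 in mind, where we also give the outcome of the simpler choice $x={\rm Re}\,a$. No convention is needed in (U), (S) or the odd lookalike.

## 3. Generating function

Let $\zeta(\varphi)\propto e^{-iN\varphi/2}P(e^{i\varphi})$. The generating function of order $p$ is

$$Z_p=\Big\langle\prod_{j=1}^p\frac{\zeta(\phi+\varphi_j)}{\zeta(\phi+\varphi_j')}\Big\rangle,\qquad{\rm Im}\,\varphi_j'\ne0 ,\tag{9}$$

where the brackets include an average over the center phase $\phi$. Braun and Haake evaluate $Z_2$.

We express every determinant in (9) through the lookalike of the relevant class. The zeros of that lookalike lie on the unit circle even for approximate traces. The product in (9) is a bounded continuous function of these zeros, so it suffices to find their joint law. We shall compare it with Dyson's density

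$$\propto\ |\Delta(\theta)|^\beta,\qquad \Delta(\theta)=\prod_{j<k}(e^{i\theta_j}-e^{i\theta_k}).\tag{10}$$

Here $\beta=1,2,4$ for the COE, CUE and CSE, and Kramers doublets are counted once. The zeros of $P$ are the complex conjugates of the eigenvalues, and (10) is invariant under conjugation.

## 4. Semiclassics for maps

### 4.1 Trace formula and diagonal approximation

Gutzwiller's formula represents $t_k$ as a sum over the orbits of period $k$ [13]. The diagonal approximation, together with the sum rule of Hannay and Ozorio de Almeida [14], gives

$$\Big\langle\prod_kt_k^{a_k}\bar t_k^{\,b_k}\Big\rangle_{\rm diag}=\prod_k\delta_{a_kb_k}\,a_k!\,(\kappa k)^{a_k}.\tag{11}$$

Without time reversal invariance $\kappa=1$, as in [9]. In the orthogonal and symplectic classes $\kappa=2$, the trace being taken over all $N$ states. Accordingly, *by the diagonal approximation we mean that the $t_k$ are independent, rotation invariant complex Gaussians of variance $\kappa k$.*

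The phase $\eta$ is a separate datum of the map. A shift of the center phase multiplies $t_k$ by $e^{ik\phi}$ and $\eta$ by $e^{iN\phi}$. This leaves the law of the traces unchanged and rotates the zeros of each lookalike. The center-phase average therefore amounts to taking $\eta$, or $\omega$, uniform on the circle and independent of the traces.

We use two known results.

**(A)** Let $\mathcal N_k$ be independent standard complex Gaussians, and let $G(z)=2\,{\rm Re}\sum_k\mathcal N_kz^k/\sqrt k$. For $0<\gamma<1$, the probability measures proportional to $e^{\gamma G(re^{i\varphi})}d\varphi$ converge in probability as $r\uparrow1$. Their limits converge in probability as $\gamma\uparrow1$, which defines the case $\gamma=1$ (see [15] and [10, Sect. 1.3]). By Chhaibi and Najnudel [10, Theorem 2.1], for $0<\gamma\le1$ the Verblunsky coefficients of the limit are independent, with densities on the disc

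$$\propto(1-|\alpha_k|^2)^{\beta'(k+1)/2-1},\qquad\beta'=2/\gamma^2 .\tag{12}$$

**(B)** Let $\alpha_0,\dots,\alpha_{m-2}$ be independent with the densities (12), and let $\eta'$ be uniform and independent of them. By Killip and Nenciu [11], the zeros of (6) have the law (10) with $m$ points and $\beta=\beta'$. This ordering of the coefficients is explained in [10, Sect. 1.2].

With $t_k=\sqrt{\kappa k}\,\mathcal N_k$ we have

$$|E|^{-s}=e^{\gamma G},\qquad\gamma=s\sqrt\kappa/2 .\tag{13}$$

### 4.2 Unitary and symplectic classes

In (U) we have $\kappa=1$ and $s=2$, so $\gamma=1$ and $\beta'=2$. By (A) and (B), the zeros have the law of the CUE of dimension $N$. In particular $Z_2$ is the generating function of [9], and every $Z_p$ takes its CUE value.

In (S) we have $\kappa=2$ and $s=1$, so $\gamma^2=\frac12$ and $\beta'=4$. The $N/2$ doublets have the law of the CSE.

### 4.3 Orthogonal class

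The linear formula (U) with $\kappa=2$ would require $\gamma=\sqrt2$, beyond the range of (A). The quadratic formulas use $s=1$, and so they have $\gamma^2=\frac12$. Thus the orthogonal and symplectic classes share the same random polynomial $\Phi_n$, with independent coefficients of densities

$$\propto(1-|\alpha_k|^2)^{2k+1}.\tag{14}$$

The two classes differ only in how $\Phi_n$ is completed to a determinant.

Let $d\Phi$ be Lebesgue measure on the $n$ free complex coefficients of $\Phi=\Phi_n$. Define the resultant

$$R(\Phi)=\Big|\prod_{w:\,\Phi(w)=0}\Phi^*(w)\Big| ,$$

with zeros counted according to multiplicity. Appendix A proves the two identities

$$d\Phi=\prod_{k<n}(1-|\alpha_k|^2)^k\,d^2\alpha_k,\qquad R(\Phi)=\prod_{k<n}(1-|\alpha_k|^2)^{k+1}.\tag{15}$$

Comparison with (14) shows that in the diagonal approximation $\Phi$ has the law

$$\propto R(\Phi)\,d\Phi\qquad\text{on }\mathcal S_n .\tag{16}$$

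The same resultant is the Jacobian of the quadratic lookalike. Indeed, Appendix A shows that the parametrizations of Section 2.3 transform the COE measure as

$$|\Delta(\theta)|\,d^N\theta\ \propto\ \begin{cases}R(\Phi)\,d\Phi\;d\arg\eta,&N=2n+1,\\[2pt] R(\Phi)\,d\Phi\;(1-x^2)^n\,dx\;d\arg\omega,&N=2n+2 .\end{cases}\tag{17}$$

For odd $N$, (16) and (17) together prove that the zeros have the law of the COE.

For even $N$ it remains to find the law of $x$. By (14), $a=-\bar\omega\alpha_n$ is rotation invariant and independent of $(\Phi_n,\omega)$. Moreover $V=(1-|a|^2)^N$ is uniform on $(0,1)$. Equation (8) can be written as

$$x=\rho\cos(\arg a-\vartheta),\qquad\cos\vartheta=|a|/\rho,\qquad 1-\rho^2=V^{1/(n+1/2)} .$$

The angle $\arg a-\vartheta$ is uniform and independent of $\rho$. So $x$ is the real part of a point of the disc with density proportional to $(1-\rho^2)^{n-1/2}$. Integrating out the imaginary part leaves the density $(1-x^2)^n$, as (17) requires.

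The choice $x={\rm Re}\,a$ gives the density $(1-x^2)^{2n+3/2}$ instead. It produces the COE reweighted by $(1-x^2)^{(N+1)/2}$, and by Appendix B it has the same local statistics as $N\to\infty$.

We have established our main result:

> *For every $N\ge2$, even in the symplectic case, the diagonal approximation applied to the exact identities (U), (S) and (O), with the convention (8), gives eigenphases with precisely the joint law (10) of the CUE, CSE and COE, respectively. All correlation functions and all generating functions $Z_p$ equal their finite-$N$ random-matrix values.*

### 4.4 Off-diagonal corrections

The traces of the COE are not those of the diagonal approximation. For $1\le k\le N$ one has [13]

$$\langle|t_k|^2\rangle_{\rm COE}=2k-k\sum_{m=1}^k\frac1{m+(N-1)/2}=2k-\frac{2k^2}N+\dots\tag{18}$$

The second term is the one usually attributed to Sieber-Richter pairs. By Section 4.3, the quadratic lookalike generates all of (18), and its continuation beyond the Heisenberg time, from the input variance $2k$.

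The case $N=3$ is a simple check. There

$$P=(1-\alpha_0z)^2+\eta z(z-\bar\alpha_0)^2 ,$$

so the output trace is $-A_1=2\alpha_0-\eta\bar\alpha_0^2$. By (14), $\langle|\alpha_0|^2\rangle=\frac13$ and $\langle|\alpha_0|^4\rangle=\frac16$. The mean square of the trace is $\frac43+\frac16=\frac32$, which agrees with (18).

The reason that no corrections are needed appears when (17) is read backwards. Let $F$ be drawn from the COE, and build $\Phi_n$ from its true weight (4) with $s=1$. By Section 2.3 this inverts the parametrization. Equation (17) then says that $\Phi_n$ has the law (16). Since $\Phi_n$ determines $c_1,\dots,c_n$, we obtain the following:

> *In the COE of dimension $N$, the quantities*
> $$c_k=\frac{\sum_jz_j^{-k}\,|P'(z_j)|^{-1}}{\sum_j|P'(z_j)|^{-1}},\qquad 1\le k<N/2,$$
> *have exactly the joint law that the diagonal approximation assigns to the pseudo-orbit sums (3) with $s=1$ and $r\uparrow1$.*

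For these quantities, then, the difference between random-matrix theory and the diagonal approximation vanishes identically.

The range of $k$ is sharp. For odd $N$, the $2n+2$ real variables in $\alpha_0,\dots,\alpha_n$ are smooth functions of only $2n+1$ eigenphases. They have no joint density, in contrast with (14). For even $N$, the COE gives $|\alpha_n|=|x|$ a density that is positive at zero, whereas under (14) the density of $|\alpha_n|$ vanishes there. In both cases the statement fails as soon as $c_{n+1}$ is included.

## 5. Short orbits and autonomous flows

The sum rule behind (11) is not valid for short periods. At finite $N$ this changes the answer, but the local statistics in the limit are unaffected.

Let the sequence $(t_k)$ have any fixed law that is absolutely continuous with respect to the Gaussian law of Section 4.1. Keep $\eta$, or $\omega$, uniform and independent. The limits (2) still exist in probability, so the lookalikes are defined. Appendix B proves:

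> *About any center phase, and in units of the mean spacing, the zeros converge as $N\to\infty$ to the same point process as the eigenphases of the corresponding circular ensemble.*

The hypothesis allows an arbitrary joint density for finitely many traces. By Kakutani's theorem [16], it also allows independent complex Gaussian traces with means $m_k$ and variances $\kappa k(1+\delta_k)>0$, provided that

$$\sum_k\big(|m_k|^2/k+\delta_k^2\big)<\infty .$$

This includes exponentially decaying corrections to the sum rule, such as those due to Ruelle resonances.

For autonomous flows, Braun and Haake fold $N$ consecutive levels into a stroboscopic Floquet matrix. The identities of Section 2 hold for that matrix as for any other. If its traces are treated in the diagonal approximation, the limit $N\to\infty$ gives the bulk statistics of the three Gaussian ensembles.

## 6. Summary and discussion

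An exact lookalike and Gaussian traces were known to give the two-point function of the CUE at finite $N$. With the truncation replaced by a fit in relative error, the same input gives the full eigenphase distribution in all three Wigner-Dyson classes. In the two classes with time reversal invariance, the fitted polynomial has degree below half the Heisenberg time and has the same law. A different algebraic completion accounts for the whole difference between the COE and the CSE.

Several earlier results are close to ours. Bogomolny and Keating [17] used the reality of the spectrum to extract oscillatory correlations from short orbits. Chhaibi and Najnudel [10] showed that the circular ensembles with $\beta\ge2$ are quadrature nodes of multiplicative chaos, and Section 4.2 is an application of their theorem. Mehta and Dyson [18] found that alternate levels of the COE form a CSE. Forrester and Rains [19] realized that relation by rank-one perturbations, a construction closely related to (7) and to the even case of (17). The weights $1/|P'(z_j)|$ are familiar from mirror-symmetric Jacobi matrices, whose analogue on the circle has been studied by Zhedanov [20]. The algebra of Section 2.3 belongs to that circle of ideas. The COE is also known to be flat in the secular coefficients [21]. To our knowledge, the construction of the finite-$N$ COE from Gaussian traces alone and the exactness statement of Section 4.4 are new.

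Our results do not prove random-matrix statistics for any given quantum map. The Gaussian law is an idealization, since true traces are bounded by $N$. As with any resummation, the outcome of an approximation depends on the form in which an exact identity is written. The exponent $s$ is fixed by Section 2.1, but the quadratic form is selected by the symmetry class, and (8) is a convention. Finally, the limit $r\uparrow1$ involves arbitrarily long orbits, as do the inverse determinants in [9]. Whether orbits up to a large fixed multiple of the Heisenberg time give a good approximation uniformly in $N$ is left open.

## Appendix A. Jacobians

Let ${\rm Pol}_m$ denote the polynomials of degree at most $m$.

**Proof of (15).** Write $\Phi_k=z^k+\sum_{j<k}f_jz^j$. By (5), the constant term of $\Phi_{k+1}$ is $-\bar\alpha_k$. Its next $k$ coefficients are $f_{j-1}-\bar\alpha_k\bar f_{k-j}$, for $1\le j\le k$.

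At fixed $\alpha_k$ this map of $f$ is the identity minus $|\alpha_k|$ times an antiunitary involution of $\mathbb C^k$. Its real eigenvalues are $1\pm|\alpha_k|$, each $k$ times. The step from $(\Phi_k,\alpha_k)$ to $\Phi_{k+1}$ therefore has Jacobian $(1-|\alpha_k|^2)^k$. This proves the first identity.

For the second, (5) gives

$$\Phi_{k+1}^*+\alpha_k\Phi_{k+1}=(1-|\alpha_k|^2)\Phi_k^* .$$

Let $w$ run over the zeros of $\Phi_{k+1}$ and $w'$ over those of $\Phi_k$. Then

$$\begin{aligned}R(\Phi_{k+1})&=(1-|\alpha_k|^2)^{k+1}\prod_{w,w'}|1-w\bar w'|\\&=(1-|\alpha_k|^2)^{k+1}\prod_{w'}|\Phi_{k+1}^*(w')| .\end{aligned}$$

Since $\Phi_{k+1}^*(w')=\Phi_k^*(w')$, the last product is $R(\Phi_k)$. Induction completes the proof.

**Proof of (17).** We compute the modulus of the form $dA_1\wedge\dots\wedge dA_N$ in both sets of coordinates. The eigenphases depend smoothly on the parameters, because the zeros are simple.

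The $A_k$ are, up to sign, the elementary symmetric functions of the eigenvalues. In terms of the eigenphases the modulus is therefore $|\Delta(\theta)|\,d^N\theta$.

In the other coordinates $dA_N=d\eta$, so $\eta$ and $\omega$ may be held fixed in the remaining factors. We treat the variations $\delta\Phi\in{\rm Pol}_{n-1}$ and $\delta\Phi^*\in z\,{\rm Pol}_{n-1}$ as independent. This changes the volume element only by a constant.

We shall need the Sylvester map

$$(p,q)\mapsto\Phi^*p+\Phi q,\qquad{\rm Pol}_{n-1}\times{\rm Pol}_m\to{\rm Pol}_{n+m},\qquad m=n-1\text{ or }n .\tag{A1}$$

Division by the monic polynomial $\Phi$ reduces its determinant to that of multiplication by $\Phi^*$ on $\mathbb C[z]/(\Phi)$. The determinant thus has modulus $R(\Phi)$.

For $N=2n+1$,

$$\frac{\delta P}{2z}=\Phi^*\,\frac{\delta\Phi^*}{z}+\Phi\,\eta\,\delta\Phi .$$

The coefficients of the left side are $\delta A_1/2,\dots,\delta A_{2n}/2$. The right side is (A1) with $m=n-1$. This proves the first line of (17).

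For $N=2n+2$, put $u=\Phi^*$ and $v=\omega z\Phi$. Then $P=u^2+2xuv+v^2$, and

$$\tfrac12\delta P=u\,\tilde p+v\,\tilde q,\qquad\tilde p=\delta u+x\,\delta v,\qquad\tilde q=\delta v+x\,\delta u+u\,\delta x .$$

Here $\delta u$, $\delta v$ and $\tilde p$ lie in $z\,{\rm Pol}_{n-1}$. The polynomial $\tilde q$ lies in ${\rm Pol}_n$ and has constant term $\delta x$. The map $(\delta u,\delta v,\delta x)\mapsto(\tilde p,\tilde q)$ is therefore block triangular, with determinant of modulus $(1-x^2)^n$. Finally,

$$\frac{\delta P}{2z}=\Phi^*\,\frac{\tilde p}{z}+\Phi\,\omega\tilde q$$

is (A1) with $m=n$. This proves the second line of (17).

## Appendix B. Insensitivity to short orbits

A rotation preserves the hypothesis of Section 5, so we take the center phase to be zero. All expectations below refer to the Gaussian law.

The sequence $(\alpha_k)$ is a function of the traces. Its perturbed law therefore has a density with respect to the product law (12). That density can be approximated in $L^1$ by bounded functions of finitely many coefficients $\alpha_0,\dots,\alpha_{m-1}$. It suffices to show that, for fixed $m$, the numbers of zeros in finitely many intervals at distance $O(1/N)$ from zero become independent of these coefficients.

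We use the phase recursion of Killip and Stoiciu [22]. Let $b_k(\varphi)$ be a continuous argument of $z\Phi_k/\Phi_k^*$ at $z=e^{i\varphi}$, and put $D_k(\varphi)=b_k(\varphi)-b_k(0)$. By (5), $D_0=\varphi$ and

$$D_{k+1}=D_k+\varphi+2\arg(1-g_k)-2\arg(1-g_ke^{iD_k}),\qquad g_k=\alpha_ke^{ib_k(0)} .\tag{B1}$$

By rotation invariance, $g_k$ has the law of $\alpha_k$ conditionally on all earlier coefficients. The right side of (B1) has conditional mean $D_k+\varphi$. It is increasing in $D_k$, because its derivative is a Poisson kernel.

Let $\tilde D_k$ solve the same recursion for $k\ge m$, starting from $\tilde D_m=0$. It is independent of $\alpha_0,\dots,\alpha_{m-1}$. By monotonicity, $D_k-\tilde D_k$ has the sign of $\varphi$. Consequently

$$\big\langle|D_k(\varphi)-\tilde D_k(\varphi)|\big\rangle=(m+1)|\varphi|\qquad\text{for all }k\ge m .\tag{B2}$$

For $\varphi=O(1/N)$ the right side tends to zero.

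The zeros of the lookalikes solve the following equations modulo $2\pi$:

| Lookalike | Equation for the zeros |
|---|---|
| (U) | $b_{N-1}+\arg\eta=\pi$ |
| (S) | $b_n+\arg\omega=\pi$ |
| (O), odd $N$ | $2b_n-\varphi+\arg\eta=\pi$ |
| (O), even $N$ | $b_n+\arg\omega=\pi\pm\arccos x$ |

Each left side increases with $\varphi$. Its value at $\varphi=0$ is uniform and independent of all the $\alpha_k$. Shifting its increment, or the right side, by at most $\epsilon$ therefore changes the number of zeros in an interval with probability $O(\epsilon)$.

In the last case $x\to0$ in probability, both for (8) and for $x={\rm Re}\,a$. We may thus replace $\arccos x$ by $\pi/2$. By (B2), we may also replace $D$ by $\tilde D$. With probability tending to one, neither replacement changes any of the counts.

The counts so obtained are independent of $\alpha_0,\dots,\alpha_{m-1}$. Their limiting law is therefore the same under the perturbed and the Gaussian law of the traces. By Section 4 it is the scaling limit of the circular ensemble, which exists [22]. This proves the statement of Section 5.
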